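\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage{tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PS}{\mathrm{PSPACE}}

\title{The word problem for double categories is PSPACE-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delpeuch's quadratic algorithm for the word problem in free double
categories relies on the faithfulness of a translation into free
2-categories. We show, by an example with nine generating cells, that this
translation is not faithful. No other algorithm can restore the bound
unless $\mathrm{P}=\PS$, because the word problem is PSPACE-hard for a
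fixed finite signature. The theorem does hold, in linear time and with a
short direct proof, when no generating cell has an identity as its
horizontal or vertical domain.
\end{abstract}

\section*{Introduction}

The 2-cells of a double category \citep{ehresmann} are squares, which can
be composed side by side or one above the other. An expression built from
these two operations can be pictured as a rectangle taken apart by
successive straight cuts. Some tilings of a rectangle admit no first cut.
The smallest is the \emph{pinwheel}:
\[
\begin{tikzpicture}[scale=.5]
\draw (0,2) rectangle (2,3) (2,1) rectangle (3,3)
      (1,0) rectangle (3,1) (0,0) rectangle (1,2);
\end{tikzpicture}
\]
\citet{dp93} proved that the composite of a tiling does not depend on the
order of the cuts, and \citet{dawson95} characterized the tilings that can
be composed. The word problem asks when two expressions, possibly with
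different tilings, denote the same cell.

\citet{dp02} described the cells of the double category freely generated
by a double reflexive graph. \citet{dpp04} found undecidable word problems
in free extensions of given double categories. For free double categories
with arbitrary generating cells and no equations, the main theorem of
\citet{delpeuch} states that the word problem can be solved in time
$O(ve)$, for expressions with $v$ generators and $e$ wires. The algorithm
translates both expressions into a free 2-category and compares them there
by the method of \citet{dv}.

We do not give a simpler proof of that theorem in full generality, because
\emph{it is false unless $\mathrm{P}=\PS$}. We prove the following instead.
\begin{itemize}
\item The translation identifies distinct cells, so the algorithm gives
  wrong answers (Proposition~\ref{prop:counter}). This needs no
  complexity assumption.
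\item For one finite signature, the word problem is PSPACE-hard
  (Theorem~\ref{thm:hard}).
\item If every generating cell has non-identity horizontal and vertical
  domains, the problem can be solved in time $O(v+e)$
  (Theorem~\ref{thm:linear}). The proof is a short induction which uses
  neither 2-categories nor partial tilings.
\end{itemize}

The negative results come from a single phenomenon. A generator with no
outputs and a generator with no inputs can pass each other on either side,
as in the argument of \citet{eh}. In a 2-category nothing obstructs this.
In a double category, each of the two positions may permit a cut while the
position between them permits none. The pair then stores one bit, which can
be changed only when the surrounding diagram can be cut in some other way.
Edges behave in just this manner in the constraint logic of \citet{hd}.

Section~\ref{sec:free} fixes notation and Section~\ref{sec:translation}
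gives the counterexample. Sections~\ref{sec:graphs} and~\ref{sec:encoding}
encode constraint logic in a free double category, and
Section~\ref{sec:word} proves the two theorems. Apart from the existence of
polygonal drawings of planar graphs, we use two outside results: the
theorem of Dawson and Par\'e and that of Hearn and Demaine. Both are stated
below.

\section{Free double categories}\label{sec:free}

As in \citet{delpeuch}, a \textbf{double signature} $S$ consists of
objects, generating horizontal and vertical morphisms, and generating
2-cells. The four sides of a generating 2-cell are arbitrary, possibly
empty, paths with matching corners. \textbf{Expressions} are built from
generators and identities by the two compositions. The cells of the free
double category $S_d$ are expressions modulo the axioms of double
categories.

We use the language of string diagrams \citep{myers}. The top and bottom
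sides of a cell are words of \textbf{vertical wires}, read from left to
right. Its left and right sides are words of \textbf{horizontal wires},
read downwards. Wires run downwards or to the right. We write $\alpha|\beta$
for $\alpha$ to the left of $\beta$, and $\alpha/\beta$ for $\alpha$ above
$\beta$. A word of wires also denotes its identity cell. Besides
associativity and the laws for identities, the only axiom is the exchange
law
\begin{equation}\label{eq:exchange}
(\alpha|\beta)/(\gamma|\delta)=(\alpha/\gamma)|(\beta/\delta).
\end{equation}
Taking the upper left cell to be empty gives
\begin{equation}\label{eq:slide}
\alpha/(\beta|\gamma)=\beta|(\alpha/\gamma)
\quad\text{if the left side of $\alpha$ and the top of $\beta$ are empty.}
\end{equation}
The axioms are invariant under the symmetries of the square. We write
$\alpha^*$ for the image of $\alpha$ under a half-turn.

A \textbf{tiling} is a subdivision of a rectangle into rectangles labelled
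by cells whose sides match along shared segments. It is \textbf{composable}
if it has a single rectangle, or if a straight cut divides it into two
composable tilings. The \textbf{general associativity} theorem of
\citet{dp93} says that all ways of composing a composable tiling give the
same cell.

\begin{definition}
The \textbf{tiles} of an expression are its occurrences of generating
2-cells. Its \textbf{network} is the graph formed by its tiles and wires.
The network records all labels and the order of the wires on each side of
each tile and of the whole expression.
\end{definition}

Each axiom preserves the network, so we can follow individual tiles and
wires through a derivation.

\begin{definition}
The \textbf{hull} of a set of at least two tiles is the smallest
subexpression containing them. It is \textbf{horizontal} if it has the form
$E_1|E_2$ and \textbf{vertical} if it has the form $E_1/E_2$. If two tiles
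have hull $E_1|E_2$, the one in $E_1$ is \textbf{left of} the other. The
relations \textbf{right of}, \textbf{above} and \textbf{below} are defined
likewise.
\end{definition}

\begin{lemma}\label{lem:hull}
Let $\cK$ be a set of at least two tiles of an expression.
\begin{enumerate}
\item If $\cK$ is connected by paths of horizontal wires that use only
  tiles of its hull, then the hull is horizontal.
\item A tile outside the hull which receives a horizontal wire from $\cK$
  is right of every tile of $\cK$.
\item Axioms other than \eqref{eq:exchange} change neither the relative
  position of two tiles nor the direction of a hull. Applying
  \eqref{eq:exchange} from left to right preserves every instance of
  ``left of''.
\end{enumerate}
The images of the first two statements under the symmetries of the square
also hold.
\end{lemma}

\begin{proof}
No horizontal wire joins the two factors of a vertical composite, which
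gives (1). A tile outside the hull has the same position relative to all
tiles of $\cK$, and the wire determines that position, which gives (2).
Associativity only rebrackets composites of one direction, and the laws for
identities only affect subexpressions without tiles. Finally, the relations
``left of'' between different blocks on the left of \eqref{eq:exchange} go
from $\alpha$ to $\beta$ or from $\gamma$ to $\delta$. They also hold on
the right.
\end{proof}

\section{Translation to 2-categories}\label{sec:translation}

We recall Delpeuch's translation $t$ from $S_d$ to a free 2-category $S_2$.
The \textbf{input} of a cell is its left side read upwards, followed by its
top. Its \textbf{output} is its bottom, followed by its right side read
upwards. The 2-category $S_2$ has one generator for each generating cell,
going from its input to its output. Both $t(E_1|E_2)$ and $t(E_1/E_2)$
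consist of $t(E_1)$ followed by $t(E_2)$, with the unused wires alongside.

Thus an expression gives a rewriting sequence on words of wires. Each tile
\textbf{acts} once, replacing its input by its output. It acts before any
tile that is right of it or below it. The next lemma is the only
consequence of planarity that we need.

\begin{lemma}\label{lem:hook}
In an expression, let $x$ be a wire from a tile $L$ to a tile $X$, and $y$
a wire from a tile $Y$ to a tile $M$. Suppose that a directed path of wires
leads from $L$ to $M$, avoiding $X$ and $Y$. Suppose also that its first
wire precedes $x$ in the output of $L$, and that its last wire precedes $y$
in the input of $M$.

If $X$ acts after $M$, then $Y$ acts after $L$, and $y$ precedes $x$ just
after $Y$ has acted. The same holds with ``follows'' in place of
``precedes'' throughout.
\end{lemma}

\begin{proof}
Between the actions of $L$ and $M$, the word contains $x$ and exactly one
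wire of the path, which we call $\ell$. Each step replaces a contiguous
subword, so the relative order of $\ell$, $x$ and $y$ does not change while
they are present. Just before $M$ acts, $\ell$ precedes $x$. The input of
$M$ contains $\ell$ and then $y$, and does not contain $x$. The order is
therefore $\ell,y,x$. Had $y$ been present when $L$ acted, it would lie on
the same side of $\ell$ as of $x$. So $Y$ acts after $L$, and creates $y$
between $\ell$ and $x$.
\end{proof}

Consider the following nine generators, over a single object. Blank entries
are empty sides.
\[
\begin{array}{l|ccccccccc}
 & P & K & C & Z & C' & K' & P' & X & Y\\ \hline
\text{top}    &     & a  & b    & \ell & y_1 & gi & y_2 &        & \\
\text{left}   &     &    & c    & d    & f   &    & hj  & x_1x_2 & \\
\text{right}  & x_1 & cd & x_2  & f    & h   & j  &     &        & \\
\text{bottom} & ab  &    & \ell & g    & i   &    &     &        & y_1y_2
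\end{array}
\qquad\quad
\begin{array}{|cccc|}\hline
P&P&\square&\square\\
K&C&\square&\square\\
K&Z&C'&P'\\
 &K'&K'&P'\\ \hline
\end{array}
\]
The array shows how they fit together, with $X$ and $Y$ sharing the block
of squares. We can begin by cutting off $X$ to the right, or by cutting off
$Y$ at the top:
\begin{align*}
\phi&=\Bigl(P\Big/\bigl(K\,\big|\,\bigl(C/(\ell|Y)/(((Z|C')/K')|P')\bigr)\bigr)\Bigr)\Big|\,X,\\
\psi&=Y\Big/\Bigl(\bigl(\bigl((P/(K|(C/Z)))\,|\,(X/f)\,|\,C'\bigr)\big/K'\bigr)\,\Big|\,P'\Bigr).
\end{align*}

\begin{prop}\label{prop:counter}
We have $t(\phi)=t(\psi)$ in $S_2$, but $\phi\neq\psi$ in $S_d$.
\end{prop}

\begin{proof}
Write $\otimes$ for juxtaposition in $S_2$, a semicolon for sequential
composition, and $1$ for the empty word. Applying $P,K,C,Z$ in order gives
a 2-cell $\mu\colon 1\Rightarrow gfx_2x_1$. Applying $C',K',P'$ gives
$\nu\colon gfy_1y_2\Rightarrow 1$. In $t(\phi)$, exchange $Y$ with $Z$, and
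$X$ with $\nu$. In $t(\psi)$, exchange $Y$ with $\mu$. This yields
\[
t(\phi)=\mu\,;(gf\otimes Y\otimes X)\,;\nu,\qquad
t(\psi)=\mu\,;(gf\otimes X\otimes Y)\,;\nu.
\]
As $X$ has no output and $Y$ has no input, $Y\otimes X=X;Y=X\otimes Y$.

Now take any expression with the network of $\phi$. Let $\cK$ consist of
the seven tiles other than $X$ and $Y$. The path $P,X,C,K,Z,C',P',K'$ uses
only horizontal wires, and the path $K,P,C,Z,K',C',Y,P'$ only vertical
ones. By Lemma~\ref{lem:hull}, a vertical hull of $\cK$ omits $X$, and a
horizontal hull omits $Y$.

The hull cannot omit both. Otherwise $X$ would be right of $C'$ and $Y$
would be above $C$. This contradicts Lemma~\ref{lem:hook}, applied to the
wires $x_2,y_1$ and the path $\ell,f$ from $C$ to $C'$.

The hull of $\cK$ is vertical in $\phi$ and horizontal in $\psi$. An axiom
can change its direction only if it is an instance of \eqref{eq:exchange}
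whose four blocks contain $\cK$, with $\cK$ meeting both rows and both
columns. The hull then consists of all four blocks on both sides of the
equation. It is vertical on one side and horizontal on the other, so it
omits both $X$ and $Y$, which is impossible.
\end{proof}

The argument of \citet{delpeuch} turns exchanges in $S_2$ into moves
between tilings. It then uses a lemma, in the section on partial tilings,
saying that the value of a composable tiling is invariant under these
moves. The proof of that lemma covers a move between two composable
tilings. It does not cover a chain of moves that passes through
non-composable ones, and the proposition shows that the value can then
change.

\section{Constraint graphs}\label{sec:graphs}

\begin{definition}
A \textbf{constraint graph} is a graph in which each vertex carries
\textbf{clauses}, which are sets of incident edges. Numbering the edges at
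each vertex, we allow three kinds of vertex:
\begin{itemize}
\item an \textsc{or} vertex has degree three and the clause $\{1,2,3\}$;
\item an \textsc{and} vertex has degree three and the clauses $\{1,2\}$ and
  $\{2,3\}$;
\item a vertex of degree two has the clause $\{1,2\}$.
\end{itemize}
An orientation of some of the edges is \textbf{legal} if each clause
contains an edge pointing to its vertex. A \textbf{configuration} is a
legal orientation of all the edges. Two configurations are
\textbf{equivalent} if one can be turned into the other by reversing one
edge at a time, passing only through configurations.
\end{definition}

\citet{hd} proved that equivalence of configurations is PSPACE-complete for
simple planar graphs with only \textsc{and} and \textsc{or} vertices. In
their notation, edge $2$ of an \textsc{and} vertex is its edge of weight
two.

\begin{lemma}\label{lem:partial}
Let $o_0,\dots,o_n$ be legal partial orientations such that, of any two
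consecutive ones, one extends the other. If $o_0$ and $o_n$ are
configurations, they are equivalent.
\end{lemma}

\begin{proof}
All completions of a legal partial orientation are configurations. They are
equivalent to each other, by reversing its unoriented edges. Consecutive
terms have a completion in common.
\end{proof}

In a plane drawing whose edges are monotone in the horizontal direction,
call a vertex of degree two \textbf{straight} if its edges leave it on
opposite sides. Call it a \textbf{turn} otherwise.

\begin{lemma}\label{lem:layout}
Given a simple planar \textsc{and}/\textsc{or} graph and two
configurations, one can compute in polynomial time a subdivision $\Gamma$,
two configurations of $\Gamma$ which are equivalent exactly when the given
ones are, and a plane drawing of $\Gamma$ such that:
\begin{enumerate}
\item edges are horizontally monotone and vertices have distinct abscissae;
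\item at each vertex of degree three, the edges leave to the right, in the
  order $1,2,3$ from top to bottom;
\item every edge has exactly one straight endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a polygonal drawing in general position. Bend the edges near each
vertex to obtain (2). This is possible because edges $1$ and $3$ are
interchangeable. Put a turn wherever an edge reverses its horizontal
direction, and one straight vertex inside each monotone piece.

Lift a configuration by directing all pieces of an edge the same way. The
reversal of an edge is simulated by reversing its pieces in order, starting
at the head.

Conversely, given a configuration of $\Gamma$, direct an original edge
towards an endpoint if the piece at that endpoint points to it. This cannot
happen at both ends, since the $k$ inner vertices of the edge need $k$ of
its $k+1$ pieces. We obtain a legal partial orientation. Reversing one
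piece adds or removes at most one direction, so Lemma~\ref{lem:partial}
applies.
\end{proof}

\section{Translation from constraint graphs}\label{sec:encoding}

Fix the signature $S$ with one object, one generating morphism in each
direction, and two generating 2-cells of each shape having at most three
wires per side. All tiles below use the first generator of their shape,
except for one \textbf{marked} tile. Letters now serve only to name tiles
and wires. Let $\Gamma$ be a connected graph drawn as in
Lemma~\ref{lem:layout}. We will associate a cell $\Phi(s)$ to each
configuration $s$ of $\Gamma$.

Each edge of $\Gamma$ is represented by a copy of one cell $G$. Its seven
tiles are those below and their half-turns $X^*,Y^*,R^*$. The tile $D$ is
its own half-turn.
\[
\begin{array}{l|cccc}
 & X & Y & R & D\\ \hline
\text{top}    & w_1w_2 &   & w_1^* & w_2^*\\
\text{left}   & x_1x_2 &   & cz    & c^*\\
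\text{right}  &        & z &       & c\\
\text{bottom} &        & y &       & w_2
\end{array}
\]
A half-turn reverses words. For instance, $R^*$ has right side $z^*c^*$ and
bottom $w_1$. Put
\begin{align*}
G&=(y^*|X^*)\,\big/\,\bigl(R^*\,\big|\,((Y^*|w_2^*)/D/(w_2|Y))\,\big|\,R\bigr)\,\big/\,(X|y),\\
T&=R^*\,|\,((Y^*|w_2^*)/D),\\
I&=x_1x_2/Y,\\
J&=(y^*|X^*)\,\big/\,((T/X/z)\,|\,R).
\end{align*}
Both $I$ and $J^*$ have empty top, left side $x_1x_2$, bottom $y$, and
three wires on the right.

\begin{lemma}\label{lem:edge}
We have $I|J=G=J^*|I^*$.
\end{lemma}

\begin{proof}
By exchange, the middle row of $G$ is $(T/(w_1w_2|Y))|R$. The bottom of $R$
and the right side of $X|y$ are empty, so the half-turn of \eqref{eq:slide}
gives
\[
G=(y^*|X^*)\,\big/\,\bigl((T/(w_1w_2|Y)/(X|y))\,|\,R\bigr).
\]
Three more exchanges, the second with two empty cells, give
\[
(w_1w_2|Y)/(X|y)=X|Y=X/Y=I|(X/z).
\]
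The top of $I$ is empty, as are the left sides of $T$ and $y^*|X^*$. Using
\eqref{eq:slide} twice moves $I$ to the far left and leaves $J$. The other
equation follows because $G^*=G$.
\end{proof}

Each vertex of $\Gamma$ is represented by one of the tilings of
Figure~\ref{fig:vertices}. For a turn whose edges leave to the left, we use
the half-turn of the third tiling.

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\begin{array}{|cccc|}\hline
\mathsf a&\mathsf a&\cdot&1\\
\mathsf b&\cdot&\cdot&1\\
\mathsf b&\cdot&\mathsf m&\mathsf m\\
\mathsf b&\cdot&\cdot&2\\
\mathsf c&\cdot&\cdot&2\\
\mathsf c&\cdot&\mathsf n&\mathsf n\\
\mathsf c&\cdot&\cdot&3\\
\mathsf d&\cdot&\cdot&3\\
\mathsf d&\mathsf q&\mathsf q&\mathsf q\\ \hline
\end{array}
&
\begin{array}{|cccccc|}\hline
\cdot&\cdot&\cdot&\mathsf a&\mathsf a&1\\
\mathsf e&\mathsf e&\mathsf b&\cdot&\cdot&1\\
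\cdot&\cdot&\mathsf b&\cdot&\mathsf m&\mathsf m\\
\cdot&\cdot&\mathsf b&\cdot&\cdot&2\\
\mathsf c&\mathsf f&\mathsf f&\mathsf f&\cdot&2\\
\mathsf c&\cdot&\cdot&\cdot&\mathsf n&\mathsf n\\
\mathsf c&\cdot&\cdot&\cdot&\cdot&3\\
\mathsf d&\cdot&\cdot&\cdot&\cdot&3\\
\mathsf d&\cdot&\cdot&\mathsf q&\mathsf q&\mathsf q\\ \hline
\end{array}
&
\begin{array}{|cccc|}\hline
\mathsf a&\mathsf a&\cdot&1\\
\mathsf b&\cdot&\cdot&1\\
\mathsf b&\cdot&\mathsf m&\mathsf m\\
\mathsf b&\cdot&\cdot&2\\
\mathsf d&\cdot&\cdot&2\\
\mathsf d&\mathsf q&\mathsf q&\mathsf q\\ \hline
\end{array}
&
\begin{array}{|ccc|}\hline
P&P&1\\
2&C&1\\
2&Q&Q\\ \hline
\end{array}
\\[2pt]
\textsc{or}&\textsc{and}&\text{turn}&\text{straight}
\end{array}
\]
\caption{Vertex tilings. A dot is a unit tile, a repeated letter is one
larger tile, and a repeated digit is the port for the edge with that number.}
\label{fig:vertices}
\end{figure}

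In the figure, one wire crosses each unit segment between two different
rectangles, except along the top of a port in the last column. Wires cross
the outer boundary only at the outer lateral sides of the ports.

A \textbf{right port} is a port in the last column. It has empty top, left
side $x_1x_2$ and bottom $y$, and can be filled by any cell with these
three sides. The tile just below it is its \textbf{hook}. When we fill the
port with $I$, we \textbf{split} it into two rectangles, $x_1$ above
$x_2/Y$. \textbf{Left ports} are the half-turns of right ports, and are
split when filled with $I^*$.

\begin{lemma}\label{lem:composable}
A vertex tiling is composable if each clause contains a split port,
whatever fills the other ports.
\end{lemma}

\begin{proof}
For a straight vertex we may assume, by symmetry, that the right port is
split. With $B$ in the left port, the tiling composes to
\begin{equation}\label{eq:straight}
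\Pi[B]=P\,\big/\,\bigl(B\,\big|\,((C|(x_2/Y))/Q)\bigr).
\end{equation}

In the other cases, first cut horizontally through every split port. Call
$\mathsf b,\mathsf c,\mathsf d$ the tall tiles. Each resulting band has a
vertical cut with all its tall tiles on the left:
\begin{itemize}
\item For \textsc{or} and turn, a band misses the first row or the last
  row. Cut after column $1$ or column $2$ respectively.
\item For \textsc{and}, either port $2$ is split or ports $1$ and $3$ both
  are. A band therefore lies within rows $1$--$4$, rows $2$--$7$ or rows
  $5$--$9$. Cut after column $3$, $4$ or $1$ respectively.
\end{itemize}
On the left of this cut, cut below rows $1$, $4$ and $7$. Each part has at
most one tall tile, which spans its height and can be cut out. What remains
falls into rows. On the right, cut above and below rows $3$, $6$ and $9$.
Each part is a single row, or two rows next to an unsplit port which can be
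cut off.
\end{proof}

\begin{definition}
Let $s$ be a configuration of $\Gamma$. If an edge points to its left
endpoint, fill the ports at its left and right ends with $I$ and $J$
respectively. Otherwise, fill them with $J^*$ and $I^*$. By
Lemma~\ref{lem:composable}, each vertex tiling composes to a cell, whose
top and bottom are empty.

The \textbf{slice} of a vertex is this cell, stacked with three horizontal
identity wires for each edge that passes above or below the vertex. The
expression $\Phi(s)$ is the horizontal composite of the slices, in order of
abscissa. We mark one fixed tile of one \textsc{and} or \textsc{or} tiling.
\end{definition}

The expression $\Phi(s)$ can be written down in polynomial time. By
Lemma~\ref{lem:edge}, its network $N$ does not depend on $s$.

\begin{lemma}\label{lem:complete}
If $s$ and $s'$ are equivalent, then $\Phi(s)=\Phi(s')$ in $S_d$.
\end{lemma}

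\begin{proof}
We may assume that $s$ and $s'$ differ on one edge. It joins a straight
vertex $\pi$ to another vertex $u$. Up to a half-turn, $u$ is its left
endpoint. Say that the edge points to $u$ in $s$ and to $\pi$ in $s'$.

Since $s$ is legal, the right port of $\pi$ is split. So
\eqref{eq:straight} describes $\pi$ in both configurations. The left side
of $P$ is empty, so \eqref{eq:slide} and Lemma~\ref{lem:edge} give
\begin{equation}\label{eq:flip}
I\,|\,\Pi[J]=\Pi[I|J]=\Pi[J^*|I^*]=J^*\,|\,\Pi[I^*].
\end{equation}

Since $s'$ is legal, the tiling of $u$ is composable with any cell $B$ left
unsplit in the port of our edge. Write $u[B]$ for its composite. By general
associativity, $u[I]$ is also the composite when that port is split. If $K$
has empty top and bottom, then
\[
u[B]\,|\,K=u[B|K],
\]
where on the left $K$ is stacked with the identities on the other outgoing
wires. Indeed, both sides are composites of the tiling obtained by adding a
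last column made of $K$ and identities.

The slices between $u$ and $\pi$ act as identities on the wires of our
edge. The exchange law therefore lets us move $\pi$ next to $u$, in both
$\Phi(s)$ and $\Phi(s')$. The two expressions then differ only in the
factors $u[I]\,|\,\Pi[J]$ and $u[J^*]\,|\,\Pi[I^*]$. These equal
$u\bigl[I|\Pi[J]\bigr]$ and $u\bigl[J^*|\Pi[I^*]\bigr]$, which agree by
\eqref{eq:flip}.
\end{proof}

For the converse, we read an orientation from an arbitrary expression $E$
with network $N$. The \textbf{token} of a right port is the tile $X$ of the
corresponding edge, and the token of a left port is $X^*$. We say that the
edge \textbf{points to} a right port in $E$ if the token is right of the
hook. It points to a left port if the token is left of the hook.

\begin{lemma}\label{lem:read}
This rule defines a legal partial orientation $o(E)$ of $\Gamma$, and
$o(\Phi(s))=s$.
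\end{lemma}

\begin{proof}
\emph{Each clause is satisfied.} Given a clause, let $\cK$ be the set of
tiles of its vertex tiling, ports excluded. At an \textsc{and} vertex, keep
only rows $1$--$7$ for the clause $\{1,2\}$, and rows $2$--$9$ for the
clause $\{2,3\}$. In each case $\cK$ contains the hooks of the ports of the
clause.

The set $\cK$ is connected by vertical wires. Indeed, each column without
ports is connected, any two adjacent columns share a tile of $\cK$, and
every tile meets a column without ports. So its hull is vertical.

On the other hand, $\cK$ together with the tokens of the clause is
connected by horizontal wires. Indeed, each row is connected, and any two
adjacent rows are joined by a tall tile or by one of these tokens. By
Lemma~\ref{lem:hull}, some token lies outside the hull, and its edge points
to its port.

\emph{No edge points to both ends.} In the copy of $G$ for an edge, the
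tiles $R^*,D,R$ are connected by horizontal wires. The path $R^*,X,D,X^*,R$
uses only vertical wires. By Lemma~\ref{lem:hull}, either $X$ is below $R$
or $X^*$ is above $R^*$. Up to a half-turn, we may assume the former.

Suppose that $X$ is also right of the hook $M$ of its port. Then $X$ acts
after both $M$ and $R$. We apply Lemma~\ref{lem:hook} twice.
\begin{itemize}
\item Let $L$ be the source of $x_2$. It has a vertical wire to $M$, which
  precedes $x_2$ in the output of $L$ and precedes $y$ in the input of $M$.
  So $y$ precedes $x_2$ just after $Y$ acts.
\item The wire $c$ follows $w_2$ in the output of $D$, and follows $z$ in
  the input of $R$. So $z$ follows $w_2$ just after $Y$ acts.
\end{itemize}
The output of $Y$ is $yz$, so at that moment $w_2$ precedes $x_2$. But
these two wires are later consumed by $X$, whose input is $x_2x_1w_1w_2$.
This is a contradiction.

Finally, suppose that an edge points to its left endpoint in $s$. In
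$\Phi(s)$, its token $X$ belongs to $J$, and so to a later slice than the
hook. The edge therefore points the same way in $o(\Phi(s))$. The other
direction is symmetric.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\Phi(s)=\Phi(s')$ in $S_d$, then $s$ and $s'$ are equivalent.
\end{lemma}

\begin{proof}
Take a derivation $\Phi(s)=E_0,E_1,\dots,E_n=\Phi(s')$ with one axiom at
each step, and carry the names of tiles and wires along it. The network $N$
is connected, has exactly one marked tile, and orders the wires at each
tile. It therefore has no nontrivial automorphism, and the names reaching
$E_n$ are those of $\Phi(s')$.

By Lemma~\ref{lem:read}, the $o(E_i)$ are legal partial orientations
leading from $s$ to $s'$. They are defined by instances of ``left of''. By
Lemma~\ref{lem:hull}(3), of any two consecutive ones, one extends the
other. Lemma~\ref{lem:partial} concludes.
\end{proof}

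\section{Word problem}\label{sec:word}

\begin{thm}\label{thm:hard}
There is a finite double signature $S$ for which the word problem for
2-cells of $S_d$ is PSPACE-hard under polynomial-time Turing reductions. In
particular, it cannot be solved in time $O(ve)$, or in any polynomial time,
unless $\mathrm{P}=\PS$.
\end{thm}

\begin{proof}
Take the signature of Section~\ref{sec:encoding} and an instance of the
problem of Hearn and Demaine. Two configurations are equivalent exactly
when they are equivalent on each connected component, so we treat the
components one at a time. For each, compute $\Gamma,s,s'$ by
Lemma~\ref{lem:layout}. By Lemmas~\ref{lem:complete} and~\ref{lem:sound},
$s$ and $s'$ are equivalent if and only if $\Phi(s)=\Phi(s')$.
\end{proof}

The reduction depends on generators with empty sides. Call a signature
\textbf{grounded} if each generating 2-cell has a nonempty top and a
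nonempty left side. For such signatures, a cut in one expression can be
transferred to any other expression with the same network.

\begin{lemma}\label{lem:split}
Let $E$ be an expression over a grounded signature. Colour its tiles and
vertical wires with $1$ and $2$, so that each tile has the same colour as
its vertical wires. Suppose that the top of $E$ is $h_1h_2$, with $h_i$ of
colour $i$. Then $E=E_1|E_2$ in $S_d$, where $E_i$ has top $h_i$ and
contains exactly the tiles and vertical wires of colour $i$.
\end{lemma}

\begin{proof}
Every tile is linked to the top by a chain of vertical wires. Hence an
expression whose top has one colour is entirely of that colour, and we can
take the other factor to be an identity. This covers generators, and
identities are immediate. We continue by induction.

If $E=E'|E''$, one factor has a top of one colour, and we split the other.
If $E=E'/E''$, split $E'$ first. The top of $E''$ then has the required
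form, so we split $E''$ and apply \eqref{eq:exchange}.
\end{proof}

\begin{thm}\label{thm:linear}
Over a grounded signature, two expressions are equal in $S_d$ if and only
if they have the same boundary and isomorphic networks. The word problem
can then be solved in time $O(v+e)$, where $v$ is the number of tiles and
$e$ the number of wires.
\end{thm}

\begin{proof}
Equal expressions have isomorphic networks. For the converse, treat the
tiles and wires of the common network as distinct generators. It suffices
to show that two expressions $E,F$ which use each name for at most one tile
or wire are equal whenever they have the same top, the same left side and
the same tiles. We use induction on $F$.

An expression without tiles equals the identity on its top or on its left
side. This settles the case where $F$ is an identity. If $F$ is a
generator, every wire entering $E$ enters its only tile. So if $E$ is a
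composite, its factor without tiles is a unit for that composition and can
be dropped. Repeating this gives $E=F$.

Let $F=F_1|F_2$, and give colour $i$ to the tiles and vertical wires of
$F_i$. Lemma~\ref{lem:split} gives $E=E_1|E_2$, where $E_i$ has the top and
the tiles of $F_i$. The left sides of $E_1$ and $F_1$ agree, so $E_1=F_1$
by induction. Hence the left sides of $E_2$ and $F_2$ agree, and $E_2=F_2$.
The case $F=F_1/F_2$ follows by reflection in the main diagonal, which
preserves groundedness.

The networks are built in time linear in the input, by storing sides as
linked lists. Every tile can be reached from the boundary, and the wires at
each tile are ordered. There is thus at most one isomorphism, and a
simultaneous traversal from the boundary finds it or fails in time
$O(v+e)$.
\end{proof}

\section{Conclusion}

Delpeuch's bound holds for grounded signatures and, by symmetry, whenever
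some fixed pair of adjacent sides is nonempty in every generator. In
general it fails unless $\mathrm{P}=\PS$. We have not determined the
complexity of the intermediate case where only one fixed side is required
to be nonempty.

The translation $t$ remains well defined on cells, so it can still prove
that two expressions are different. It cannot in general prove that they
are equal. Passing to the free 2-category, as is done to construct the
pinwheel double categories of \citet{dr}, therefore does more than add
pinwheel composites. It also creates equations between composites that
already existed.

\end{document}
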